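\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
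\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zpbar}{\overline{\mathbb Z}_p}
\newcommand{\Lbar}{\overline L}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Qq}{\mathfrak Q}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\widetilde F}
\newcommand{\Nm}{\mathbf N}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title[Supercuspidal points and Hecke determinants]{On the density of supercuspidal
points, via a determinant of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emerton and Pa\v{s}k\={u}nas proved that the supercuspidal points of a fixed regular
weight are Zariski dense in some irreducible component of a local Galois deformation
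ring. We give a short proof of their theorem, which uses neither eigenvarieties nor
trianguline representations nor the infinite fern. Instead we compare the $p$-adic and
the archimedean size of a determinant of Hecke eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Emerton and
Pa\v{s}k\={u}nas \cite{EP} on Zariski density in local deformation rings.

Fix finite extensions $F$ and $L$ of $\Qp$, and write $\OO$, $\varpi$, $k$ for the ring
of integers, a uniformizer and the residue field of $L$. Let $R^\square$ be the framed
deformation $\OO$-algebra of a continuous representation $\rhobar: G_F\to\GL_n(k)$.
Each maximal ideal $x$ of $R^\square[1/p]$ gives a lift $\rho_x$ of $\rhobar$. When
$\rho_x$ is potentially semi-stable, $\WD(\rho_x)$ denotes its Weil--Deligne
representation.

\begin{thm}[{\cite[Thm.\,1.1]{EP}}]\label{A}
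Suppose that $p\nmid 2n$ and that $\rhobar$ has a potentially diagonalisable,
potentially crystalline lift of regular weight. Fix regular Hodge--Tate weights
$\underline k$ and an unramified or totally ramified extension $E/F$ of degree $n$.
Let $\Sigma$ be the set of those $x$ for which $\rho_x$ is potentially semi-stable of
weights $\underline k$, and $\WD(\rho_x)$ is an irreducible representation of $W_F$
induced from a character of $W_E$. Then the closure of $\Sigma$ in $\Spec R^\square$
contains a non-empty union of irreducible components of $\Spec R^\square$.
\end{thm}

As in \cite{EP}, the components are supplied by the patched module $M_\infty$ of
\cite{six}, which is a module over a certain $R^\square$-algebra $R_\infty$. Our
argument also reproves the following result.

\begin{thm}[{\cite{EP}}]\label{B}
The closed subset of $\Spec R_\infty$ defined by the annihilator of $M_\infty$ is a
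union of irreducible components.
\end{thm}

\begin{remar}
In \cite{EP} both theorems are deduced from a density statement for crystalline points
in the rigid analytic generic fibre of $R_\infty$. We neither use nor reprove that
intermediate statement. No result of \cite{EP} is used below.
\end{remar}

\subsection{An idea of the proof}
Put $d=[F:\Qp]$ and $b=dn(n+1)/2$. A congruence argument due to Scholze shows that a
function vanishing on $\Sigma$ kills $M_\infty$. The difficulty lies in showing that
the support of $M_\infty$ is large. After dividing out the patching variables, this
becomes the assertion that the Hecke algebra $\TT$ acting on the completed homology of
a definite unitary group satisfies $\delta:=\dim \TT/\varpi\ge b$.

We prove this by counting. There are about $N=p^{2mb}$ eigenforms of a fixed weight and
of level $p^{2m}$ which are supercuspidal of a simple kind at a chosen place above $p$.
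A bound of Sturm type gives Hecke operators of size $p^{O(m)}$ whose eigenvalues on
these forms make up a square matrix with determinant $\Delta\neq 0$. Since $\Delta^2$
is an integer, its $p$-adic valuation is $O(mN)$. On the other hand, a positive
proportion of the forms give points of $\TT$, and at these points the maximal ideal
takes values of valuation $\gg p^{-2m}$. If $\delta<b$, there are too many such points
for the dimension, and the congruences between them force
$\val\Delta\gg m^2N$. This is a contradiction.

\subsection{Historical remarks}
The proof in \cite{EP} bounds the support of $M_\infty$ from below by means of the
locally analytic Jacquet functor, the comparison of the patched eigenvariety with the
trianguline variety \cite{BHS}, and the infinite fern of Chenevier \cite{Che} and
Nakamura \cite{Nak}. B\"ockle, Iyengar and Pa\v{s}k\={u}nas \cite[\S 6]{BIP} later
obtained density in every component, taking the results of \cite{EP} as an input. We
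share with \cite{EP} the module $M_\infty$, base change for unitary groups, and the
description of tame supercuspidal representations. All the theory of finite slope
families is replaced by three elementary lemmas and the functional equation of
Rankin--Selberg $L$-functions.

Several of the ideas have a history. Lemma \ref{rank}(i) is the argument of Scholze
\cite[Cor.\,7.3]{Sch}, in the form given to it in \cite[\S 4]{EP}, and the use of the
graded Iwasawa algebra is similar to that in \cite[\S 2]{EP}. Bounding the dimension of
a Hecke algebra by playing a count of forms against an index of nilpotence is the
nilpotence method of Bella\"iche \cite[Appendix]{BeKh} and Medvedovsky \cite{Med}. The
closest work known to us is that of Truong \cite{Tru}, who applies this method to mod
$p$ forms of $p$-power level for $\GL_2(\Qp)$. Lemma \ref{close} is the analogue of
Truong's nilpotence bound; see also Pan \cite{Pan}. That method needs control of mod
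$p$ eigenspaces, which comes from $q$-expansions or from the mod $p$ representation
theory of $\GL_2(\Qp)$. The point which we believe to be new is that an archimedean
estimate can take the place of such control, for all $n$ and $F$.

Lemma \ref{det} is the basic step in the determinant method of Bombieri--Pila \cite{BP}
and Heath-Brown \cite{HB}. Divisibility of discriminants of Hecke algebras was already
studied by Jochnowitz \cite{Joc}. The proof of Proposition \ref{sturm} combines the
almost orthogonality used by Duke and Kowalski \cite{DK} with a positivity observation
of Brumley \cite{Bru}.

\subsection{The structure of the paper}
Section \ref{generalities} contains the three elementary lemmas. In section
\ref{types} we describe the supercuspidal types that we use. Section \ref{global}
bounds the dimension of the Hecke algebra, and in section \ref{support} we deduce
Theorems \ref{A} and \ref{B}.

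We identify $\Lbar$ with $\CC$ and normalise the valuation on $\Lbar$ by $\val p=1$.
The symbols $\ll$, $\gg$ and $O(\cdot)$ refer to $m\to\infty$, with positive constants
that depend only on data fixed independently of $m$. We may enlarge $L$, since a finite
flat map sends irreducible components onto irreducible components. If $n=1$ then
$R^\square$ is the completed group algebra of the pro-$p$ completion of $F^\times$, and
Theorem \ref{A} follows from the density of the characters of finite order. So the
reader may assume that $n\ge 2$.

\section{Generalities}\label{generalities}

\subsection{Congruences}
Let $K_1$ be a uniform pro-$p$ group of dimension $D$, with topological generators
$g_1,\dots,g_D$, and put $K_m=K_1^{p^{m-1}}$. Let $J$ be the maximal ideal of
$\Omega=k\br{K_1}$, and let $I_m$ be the kernel of $\Omega\to k[K_1/K_m]$. By a theorem
of Lazard \cite[Thm.\,7.24]{DDMS}, $\gr_J\Omega$ is the polynomial ring over $k$ in the
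symbols $X_i$ of the $g_i-1$. We have
\begin{equation}\label{ideals}
J^{Dp^{m-1}}\subset I_m\subset J^{p^{m-1}}.
\end{equation}
Indeed, $I_m$ is generated by the elements $g^{p^{m-1}}-1=(g-1)^{p^{m-1}}$ for
$g\in K_1$. This gives the second inclusion. It also shows that the graded ring of the
artinian ring $\Omega/I_m$ is a quotient of $k[X_1,\dots,X_D]/(X_i^{p^{m-1}})_i$, which
gives the first.

For a compact $\OO\br{K_1}$-module $M$ we define a smooth representation
$$\cS(M):=\varinjlim_m \Hom^{\cont}_{\OO}(M_{K_m},L)\otimes_L\Lbar .$$
Continuous endomorphisms of $M$ act on it by composition. If $\psi$ is a smooth
character of $K_m$, then $\cS(M)^\psi$ denotes the subspace on which $K_m$ acts
by~$\psi$.

\begin{lem}\label{rank}
Let $u$ be a non-zero continuous endomorphism of a projective compact
$\OO\br{K_1}$-module $M$. For all large $m$ and all smooth characters $\psi$ of $K_m$:
\begin{itemize}
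\item[(i)] $u\,\cS(M)^\psi\neq 0$;
\item[(ii)] if $M$ is finitely generated, then $\dim u\,\cS(M)^\psi\gg p^{mD}$,
uniformly in $\psi$.
\end{itemize}
\end{lem}
\begin{proof}
The module $M$ is a product of copies of $\OO\br{K_1}$. After dividing $u$ by a power
of $\varpi$ we may thus assume that it is non-zero on $M/\varpi$. The values of $\psi$
are $p$-power roots of unity in the ring of integers $\OO'$ of a finite extension of
$L$, so they map to $1$ in its residue field $k'$. Put
$H=\Hom^{\cont}_{\OO\br{K_m}}(M,\OO'(\psi^{-1}))$. This module is torsion free, and
$H\otimes_{\OO'}\Lbar=\cS(M)^\psi$. Since $M$ is projective over $\OO\br{K_m}$,
reduction maps $H$ onto $\Hom_{\OO}^{\cont}(M_{K_m},k')$. Hence
$$\dim u\,\cS(M)^\psi\ \ge\ \rank_k\bigl(u\mid (M/\varpi)_{K_m}\bigr).$$
As $M/\varpi=\varprojlim_m (M/\varpi)_{K_m}$, this proves (i).

In case (ii), $u$ acts on $M/\varpi\cong\Omega^r$ by right multiplication with a
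matrix, which has an entry $z\in J^a\setminus J^{a+1}$ for some $a\geq 0$. Put
$s=p^{m-1}$. By \eqref{ideals} the rank above is at least the rank of right
multiplication by $z$ on $\Omega/J^s$. Because $\gr_J\Omega$ is a domain, the latter
equals $\dim_k\Omega/J^{s-a}=\binom{s-a+D-1}{D}\gg p^{mD}$.
\end{proof}

In the next two lemmas $(A,\mm)$ is a complete local noetherian $\OO$-algebra with
residue field $k$.

\begin{lem}\label{close}
Suppose that $A$ acts by endomorphisms on a finitely generated $\OO\br{K_1}$-module
$M$. If $A$ acts on a non-zero vector of $\cS(M)^{K_m}$ through $x:A\to\Lbar$, then
$\val x(t)\gg p^{-m}$, uniformly in $x$ and $t\in\mm$. In particular
$x(A)\subset\Zpbar$.
\end{lem}
\begin{proof}
Put $\overline M=M/\varpi$. Since $\overline M/J\overline M$ is finite, we have
$\mm^a\overline M\subset J\overline M$ for some $a\ge1$. The two actions commute, so
$\mm^{as}\overline M\subset J^s\overline M$ for all $s$. By \eqref{ideals} we get
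$\mm^eM_{K_m}\subset\varpi M_{K_m}$ with $e=aDp^{m-1}$. The eigenvector is an
$\OO$-linear map $\ell: M_{K_m}\to\Lbar$ with finitely generated image, and
$x(t)^e\ell(M_{K_m})\subset\varpi\ell(M_{K_m})$. Looking at a value of $\ell$ of
minimal valuation, we find that $e\val x(t)\ge\val\varpi$.
\end{proof}

\subsection{Divisibility of determinants}

\begin{lem}\label{det}
Let $\delta=\dim A/\varpi A$. There is a constant $C$, depending only on $A$, with the
following property. Let $x_1,\dots,x_N:A\to\Zpbar$ be $\OO$-algebra homomorphisms with
$\val x_i(t)\ge\varepsilon>0$ for all $t\in\mm$. Let $N'\ge N$ and
$h_1,\dots,h_{N'}\in A$. Let $\Delta$ be the determinant of an $N'\times N'$ matrix
over $\Zpbar$ whose $(i,j)$-entry is $x_i(h_j)$ whenever $i\le N$. Then
$$\val\Delta\ge (N-Cs^\delta)\,s\varepsilon\quad\text{for all integers } s\ge1.$$
\end{lem}
\begin{proof}
Choose $C$ such that $\dim_k A/(\varpi,\mm^s)\le Cs^\delta$ for all $s\geq 1$. Then the
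finite $\OO$-module $A/\mm^s$, and hence each of its submodules, can be generated by at
most $Cs^\delta$ elements. By the theory of elementary divisors, $\OO^{N'}$ has a basis
of which all but at most $Cs^\delta$ members lie in the kernel of
$(h_j):\OO^{N'}\to A/\mm^s$. After multiplying the matrix on the right by an element of
$\GL_{N'}(\OO)$, we may therefore assume that all but at most $Cs^\delta$ of the $h_j$
lie in $\mm^s$. Each term in the expansion of $\Delta$ then has at least $N-Cs^\delta$
factors $x_i(h_j)$ with $h_j\in\mm^s$, and its other factors are integral.
\end{proof}

\section{Supercuspidal types for $\GL_n(F)$}\label{types}

From now on the hypotheses of Theorem \ref{A} are in force. In particular $p$ is odd
and $E/F$ is tamely ramified. An $\OO_F$-basis of $\OO_E$ identifies $\Aut_F(E)$ with
$G:=\GL_n(F)$. Let $K=\GL_n(\OO_F)$. Let $\Aa\subset M_n(\OO_F)$ be the ring of
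endomorphisms preserving all the lattices $\pp_E^i$, and let $\Pp=\pp_E\Aa$ be its
radical. The groups $K_m:=1+p^m\Aa$, $m\ge1$, are as in section \ref{generalities},
with $D=dn^2$. Note that $D+dn=2b$.

Fix an additive character $\psi_F$ of $F$ which is trivial on $\pp_F$ but not on
$\OO_F$. The annihilator of $\Aa$ for the pairing $\psi_F(\tr(xy))$ is $\Pp$. If $E/F$
is totally ramified, let $\mathcal U$ be the set of all uniformizers of $E$. If $E/F$
is unramified, let $\mathcal U$ be the set of uniformizers $\alpha$ such that the class
of $\alpha/\varpi_F$ generates the residue field extension. In both cases $\mathcal U$
is non-empty, open in $E$ and stable under $\ZZ_p^\times$.

\begin{defi}
Let $\Psi_m$ be the set of characters of $K_m/K_{2m}$ of the form
$\psi_\alpha(1+x)=\psi_F(p^{-2m}\tr(\alpha x))$ with $\alpha\in\mathcal U$.
\end{defi}

\begin{lem}\label{super}
Let $\pi$ be an irreducible smooth representation of $G$ which contains some
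$\psi\in\Psi_m$. Then $\pi$ is supercuspidal, $\psi$ occurs in $\pi$ exactly once, and
the Langlands parameter of $\pi$ is induced from a character of $W_E$.
\end{lem}
\begin{proof}
Write $\psi=\psi_\alpha$ and $e=v_E(p)$, so that $K_m=1+\Pp^{me}$. The element
$p^{-2m}\alpha$ generates $E$, has valuation $1-2me$, and is minimal over $F$ in the
sense of \cite[(1.4.14)]{BK}. So the set of elements of $G$ which intertwine $\psi$ is
$E^\times K_m$, by \cite[(3.3.2)]{BK}. The abelian group $E^\times$ acts on the finite
dimensional space $\pi^\psi$, and hence $\pi$ contains a character $\theta$ of
$E^\times K_m$ extending $\psi$. Only the elements of $E^\times K_m$ intertwine
$\theta$. Thus $\cInd_{E^\times K_m}^G\theta$ is irreducible and supercuspidal, and is
isomorphic to $\pi$. A vector of $\pi^\psi$ is then a function supported on elements
which intertwine $\psi$, so $\dim\pi^\psi=1$.

Finally, $\pi$ is the representation attached to the admissible pair
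$(E/F,\theta|_{E^\times})$. By \cite[Thm.\,A]{BH} its parameter is
$\Ind_{W_E}^{W_F}(\mu\,\theta|_{E^\times})$ for a tamely ramified character $\mu$.
\end{proof}

\begin{lem}\label{count}
The set $\Psi_m$ is stable under $\Aut(\CC)$ and has at most $p^{mdn}$ elements. It has
a subset $\Psi_m'$ with $|\Psi'_m|\gg p^{mdn}$, no two members of which occur in the
same irreducible smooth representation of $G$.
\end{lem}
\begin{proof}
An automorphism of $\CC$ which acts on $p$-power roots of unity by $a\in\ZZ_p^\times$
sends $\psi_\alpha$ to $\psi_{a\alpha}$. Moreover, $\psi_\alpha$ depends only on the
class of $\alpha$ in $\pp_E/p^m\pp_E$. This proves the first sentence.

If $\psi_\alpha$ and $\psi_{\alpha'}$ occur in one irreducible representation, then
some $g\in G$ intertwines them. This means that
$\alpha-g\alpha'g^{-1}\in p^m(\Pp+g\Pp g^{-1})$, so an element of $\alpha+p^m\Pp$ is
conjugate to an element of $\alpha'+p^m\Pp$. Hence the characteristic polynomials of
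$\alpha$ and $\alpha'$ are congruent modulo $p^m$. The characteristic polynomial map
$E\to F^n$ is a local isomorphism at every generator of $E/F$, its Jacobian being a
non-zero multiple of a Vandermonde determinant. So the image of $\mathcal U$ is open in
$\OO_F^n$, and meets $\gg p^{mdn}$ classes modulo $p^m$. We choose one $\alpha$ for
each such class.
\end{proof}

\section{The Hecke algebra of a definite unitary group}\label{global}

\subsection{The global setting}
Under our hypotheses, \cite[\S\S 2.1--2.4]{six} provides a CM extension $\tF/\tF^+$
unramified at all finite places, a unitary group $\GG$ over $\tF^+$ which is compact at
infinity and quasi-split at all finite places, and a place $\pp\mid p$ with
$\GG(\tF^+_\pp)=G$. It also provides a finite set $S$ of places which split in $\tF$,
containing those above $p$, outside which the level is hyperspecial.

Let $M$ be the localised completed homology, denoted by
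$\tilde S_{\xi,\tau}(U^\pp,\OO)^d_\mm$ in \cite{six}. It is a non-zero finite free
$\OO\br{K_1}$-module with an action of $G$. Let $\TT$ be the image in $\End(M)$ of the
global deformation ring which acts on $M$. It is a complete local noetherian
$\OO$-algebra with residue field $k$, and it carries a representation
$r:G_{\tF}\to\GL_n(\TT)$ unramified outside $S$. We use two standard facts.

\begin{itemize}
\item[(G1)] Let $\pi$ be an automorphic representation of $\GG$ which is spherical
outside $S$ and supercuspidal at $\pp$. Then $\pi$ occurs with multiplicity one. It has
a base change $\Pi$ to $\GL_n(\mathbb A_{\tF})$, which is cuspidal, conjugate
self-dual and regular algebraic, and is compatible with local base change at every
place \cite[Cor.\,5.3, Thms.\,5.4 and 5.9]{Lab}. In particular $\Pi$ is unitary and
determines $\pi$. For a finite place $w$ of $\tF$ not above $S$, with residue field of
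order $q_w$, we write $t_w(\Pi)$ for the Satake parameter of $\Pi_w$.
\item[(G2)] There is a $G$-equivariant embedding
$$\cS(M)\hookrightarrow\bigoplus_\pi \pi_\pp\otimes(\pi^{\pp,\infty})^U .$$
Here $U$ is a fixed level away from $\pp$, hyperspecial outside $S$, and $\pi$ runs,
with multiplicities, over the automorphic representations with a fixed archimedean
component $\pi_\infty^0$. The space $\cS(M)$ is spanned by $\TT$-eigenvectors. An
eigenvector with character $x$ has non-zero components only at those $\pi$ whose Galois
representation is $x\circ r$. For $\pi$ as in (G1), this says that $x(r(\Frob_w))$ and
$q_w^{(n-1)/2}t_w(\Pi)$ have the same characteristic polynomial for all $w$ not above
$S$. See \cite[\S\S 2.3--2.4]{six}.
\end{itemize}
By Bernstein's uniform admissibility theorem, $\dim(\pi^{\pp,\infty})^U$ is bounded
independently of $\pi$.

\subsection{A family of cusp forms}
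We view $\pi^0_\infty$ as an algebraic representation of $\Res_{\tF^+/\QQ}\GG$. It has
finitely many $\Aut(\CC)$-conjugates. Let $\cF_m$ be the set of base changes $\Pi$ of
all automorphic representations $\pi$ of $\GG$ such that $\pi_\infty$ is one of these
conjugates, $(\pi^{\pp,\infty})^U\ne0$, and $\pi_\pp$ contains a member of $\Psi_m$. No
condition is imposed on the residual Galois representation.

\begin{lem}\label{family}
The families $\cF_m$ have the following properties.
\begin{itemize}
\item[(i)] $|\cF_m|\ll p^{2mb}$.
\item[(ii)] For $\Pi\in\cF_m$, the component $\Pi_\infty$ lies in a finite set
independent of $m$, and the norm $Q_\Pi$ of the conductor of $\Pi$ is at most
$p^{O(m)}$.
\item[(iii)] There is $c\in\frac{n-1}2+\ZZ_{\ge0}$, independent of $m$, such that the
eigenvalues of $q_w^c\,t_w(\Pi)$ are algebraic integers for all $\Pi\in\cF_m$ and all
$w$ not above $S$.
\item[(iv)] $\Aut(\CC)$ permutes the systems of conjugacy classes
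$(q_w^c\,t_w(\Pi))_w$, for $\Pi\in\cF_m$. These systems are pairwise distinct.
\end{itemize}
\end{lem}
\begin{proof}
The automorphic forms of weight $\pi_\infty$ are the smooth
$\GG(\tF^+)$-equivariant functions $\GG(\mathbb A^\infty_{\tF^+})\to\pi_\infty^\vee$.
Those which are fixed by $U$ and transform under $K_m$ by a given character form a
space of dimension $\ll (K_1:K_m)\ll p^{mD}$. As $|\Psi_m|\le p^{mdn}$, we obtain (i).

In (ii), the infinitesimal character of $\Pi_\infty$ lies in a finite set, and hence so
does $\Pi_\infty$. A generic representation of $\GL_n(\tF_w)$ with a non-zero vector
fixed by the $\ell$-th principal congruence subgroup has conductor exponent at most
$n\ell$, see \cite{MY}. We can take $\ell=O(m)$ above $\pp$, $\ell=O(1)$ at the other
places above $S$, and $\ell=0$ elsewhere.

For (iii), recall that $\Pi$ occurs in the cohomology of a locally symmetric space for
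$\GL_n/\tF$, with coefficients in one of finitely many algebraic representations
\cite[\S 3.5]{Clo}. Fix integral models of these representations. Let $T_w^{(j)}$ be
the Hecke operator of the diagonal matrix with $j$ entries $\varpi_w$ and $n-j$ entries
$1$. There is an integer $c'\ge0$, depending only on the highest weights, such that
$q_w^{c'}$ times the action of this matrix is integral on the coefficients. Then
$q_w^{c'}T_w^{(j)}$ acts on integral cohomology, so its eigenvalues are algebraic
integers. The eigenvalue of $q_w^{j(j-1)/2}T_w^{(j)}$ on $\Pi$ is the $j$-th elementary
symmetric function of $q_w^{(n-1)/2}t_w(\Pi)$. So we may take $c=c'+(n-1)/2$.

For (iv), apply $\gamma\in\Aut(\CC)$ to the values of the functions above. This turns
$\pi$ into an automorphic representation with finite part
$\pi^\infty\otimes_{\CC,\gamma}\CC$. Its base change $\Pi'$ lies in $\cF_m$, by Lemma
\ref{count}. At a place outside $S$, base change sends the spherical subquotient of the
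unnormalised induction of a character $\chi$ to that of the composite of $\chi$ with
the norm map. This operation commutes with $\gamma$. Hence $\gamma$ carries
$q_w^{(n-1)/2}t_w(\Pi)$ to $q_w^{(n-1)/2}t_w(\Pi')$. The last assertion is strong
multiplicity one.
\end{proof}

\subsection{A Sturm bound}
Let $\lambda=(\lambda_w)$ run over families of partitions with at most $n$ parts,
indexed by the finite places $w$ not above $S$, and almost all empty. Writing
$s_{\lambda_w}$ for the Schur polynomial, put
$$\Nm\lambda=\prod_w q_w^{|\lambda_w|},\qquad
a_\lambda(\Pi)=\prod_w s_{\lambda_w}(t_w(\Pi)).$$
The eigenvalues of $t_w(\Pi)$ have absolute value at most $q_w^{1/2}$ by the
Jacquet--Shalika bound, and $s_{\lambda_w}$ is a sum of at most $n^{|\lambda_w|}$
monomials. Thus
\begin{equation}\label{trivial}
|a_\lambda(\Pi)|\le(\Nm\lambda)^n.
\end{equation}

We recall the basic properties of Rankin--Selberg $L$-functions; see \cite[\S 1]{Bru}
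for a summary with references. Let $\Pi$ and $\Pi'$ be unitary cuspidal representations
of $\GL_n(\mathbb A_{\tF})$ which do not differ by a twist $|\det|^{it}$,
$t\in\mathbb R$. Then the completed $L$-function of $\Pi\times\Pi'^\vee$ is entire and
bounded in vertical strips, and
$$\Lambda(s,\Pi\times\Pi'^\vee)=\epsilon\, Q^{1/2-s}\Lambda(1-s,\Pi^\vee\times\Pi'),$$
where $|\epsilon|=1$, and $Q\ll(Q_\Pi Q_{\Pi'})^n$ by \cite{BHcond}. The archimedean
factors have no poles in $\operatorname{Re}s\geq 1$. The factor at a finite place $w$
has the form $\prod_{i=1}^{n^2}(1-\beta_iq_w^{-s})^{-1}$ with $|\beta_i|\le q_w$.

\begin{prop}\label{sturm}
There is $X\le p^{O(m)}$ such that the vectors $(a_\lambda(\Pi))_{\Nm\lambda\le X}$,
for $\Pi\in\cF_m$, are linearly independent.
\end{prop}
\begin{proof}
Fix a smooth function $\phi\ge0$ with compact support in $(0,2)$ and $\phi(1)=1$. For
$Y\ge1$ consider the Gram matrix
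$$\Gamma(\Pi,\Pi')=\sum_\lambda a_\lambda(\Pi)\overline{a_\lambda(\Pi')}\,
\phi(\Nm\lambda/Y),\qquad \Pi,\Pi'\in\cF_m .$$
It suffices to make it invertible with $Y\le p^{O(m)}$, and to take $X=2Y$.

Fix a place $w_0$ not above $S$, and let $Y=q_{w_0}^{nj}$ with $j\ge1$. Let $\lambda$
be the family whose only non-empty member is $\lambda_{w_0}=(j,\dots,j)$, with $n$
parts. Then $\Nm\lambda=Y$ and $|a_\lambda(\Pi)|=|\det t_{w_0}(\Pi)|^j=1$. Hence
$\Gamma(\Pi,\Pi)\ge1$.

Now let $\Pi\ne\Pi'$. Both are conjugate self-dual, so they do not differ by a twist
$|\det|^{it}$. By Cauchy's identity for Schur polynomials,
$\sum_\lambda a_\lambda(\Pi)\overline{a_\lambda(\Pi')}(\Nm\lambda)^{-s}$ is the
$L$-function of $\Pi\times\Pi'^\vee$ with the factors above $S$ and $\infty$ removed.
Call it $L^S(s)$. It is entire, and the Euler product bounds it uniformly on
$\operatorname{Re}s=3$. The functional equation, Stirling's formula and Lemma
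\ref{family}(ii) give
$$|L^S(s)|\le p^{O(m)}(1+|s|)^{O(1)}\quad\text{for }\operatorname{Re}s=-2 .$$
By the Phragm\'en--Lindel\"of principle, $L^S$ has polynomial growth between these two
lines. The Mellin transform $\hat\phi$ is entire and decays rapidly in vertical strips.
So we may move the contour in the Mellin inversion formula from the first line to the
second, and obtain
$$|\Gamma(\Pi,\Pi')|=\Bigl|\frac1{2\pi i}\int_{\operatorname{Re}s=-2}
L^S(s)\hat\phi(s)Y^s\,ds\Bigr|\le p^{O(m)}Y^{-2}.$$
By Lemma \ref{family}(i), this is less than $1/|\cF_m|$ for a suitable $j=O(m)$. Then
$\Gamma$ is strictly diagonally dominant, and so is invertible.
\end{proof}

\subsection{The lower bound for the dimension}
The case $u=1$ of the next theorem says that $\dim\TT\ge1+b$. Allowing any $u$ lets us
treat each component of the support of $M_\infty$.

\begin{thm}\label{hecke}
Let $u$ be a non-zero endomorphism of the $\OO\br{K_1}$-module $M$ which commutes with
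$\TT$, and let $A=\TT/\Ann_\TT(u)$. Then $\dim A\ge1+b$.
\end{thm}
\begin{proof}
The ring $A$ is $\OO$-torsion free, since $A\cong\TT u\subset\End(M)$. We must
therefore show that $\delta:=\dim A/\varpi A$ is at least $b$.

We first produce many points of $A$. Let $\psi\in\Psi'_m$. The space $u\,\cS(M)^\psi$
is an $A$-module spanned by eigenvectors, and has dimension $\gg p^{mD}$ by Lemma
\ref{rank}(ii). By Lemma \ref{super}, (G1), (G2) and strong multiplicity one, each of
these eigenvectors belongs to a single $\pi$, and the contribution of each $\pi$ has
bounded dimension. So $\gg p^{mD}$ representations $\pi$ arise in this way. By Lemma
\ref{count}, different $\psi\in\Psi'_m$ give different $\pi$. We obtain
$$N\gg p^{mD}p^{mdn}=p^{2mb}$$
distinct members $\Pi_1,\dots,\Pi_N$ of $\cF_m$, together with characters
$x_i:A\to\Lbar$ related to them as in (G2). The eigenvectors are fixed by $K_{2m}$. By
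Lemma \ref{close}, applied to $\TT$, the values of the $x_i$ on the maximal ideal of
$A$ have valuation at least $\varepsilon$, where $\varepsilon\gg p^{-2m}$.

Extend the list to an enumeration $\Pi_1,\dots,\Pi_{N'}$ of $\cF_m$. By Proposition
\ref{sturm} there are $\lambda_1,\dots,\lambda_{N'}$ with $\Nm\lambda_j\le X$ such that
$$\Delta:=\det\bigl((\Nm\lambda_j)^c\,a_{\lambda_j}(\Pi_i)\bigr)_{1\le i,j\le N'}\ne0.$$
Note that $(\Nm\lambda)^ca_\lambda(\Pi)=\prod_w s_{\lambda_w}(q_w^c\,t_w(\Pi))$. By
Lemma \ref{family}(iii) and (iv), the entries of the matrix are algebraic integers and
$\Aut(\CC)$ permutes its rows. So $\Delta^2$ is a non-zero rational integer. Using
\eqref{trivial} and Lemma \ref{family}(i) we deduce that
\begin{equation}\label{upper}
\val\Delta\le\log_p|\Delta|\le N'\log_p(N'X^{c+n})\ll m\,p^{2mb},
\end{equation}
where $\log_p$ is the real logarithm to the base $p$.

A Schur polynomial of a matrix is an integral polynomial in the coefficients of its
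characteristic polynomial. So we may define
$$h_\lambda:=\prod_w s_{\lambda_w}\bigl(q_w^{c-(n-1)/2}\,r(\Frob_w)\bigr)\in\TT .$$
By (G2), the $(i,j)$-entry of our matrix is $x_i(h_{\lambda_j})$ whenever $i\le N$.
Suppose that $\delta<b$, and apply Lemma \ref{det} with $s=m^2p^{2m}$. For large $m$ we
have $Cs^\delta\le N/2$, and hence
$$\val\Delta\ge\tfrac12Ns\varepsilon\gg m^2p^{2mb}.$$
This contradicts \eqref{upper}.
\end{proof}

\section{The support of $M_\infty$}\label{support}

The construction of \cite[\S 2]{six} gives a complete local noetherian
$R^\square$-algebra $R_\infty$, a local homomorphism
$S_\infty=\OO\br{y_1,\dots,y_h}\to R_\infty$, and a compact $R_\infty$-module
$M_\infty$ with a commuting action of $G$. We need the following properties.

\begin{itemize}
\item[(P1)] $M_\infty$ is finitely generated and projective over $S_\infty\br K$
\cite[Prop.\,2.10]{six}. Hence it is finite free over the local ring
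$S_\infty\br{K_1}$.
\item[(P2)] $M_\infty/(y_1,\dots,y_h)M_\infty\cong M$, and $R_\infty$ acts on this
quotient through a surjection onto $\TT$ \cite[\S 2.8 and Cor.\,2.11]{six}.
\item[(P3)] $\dim R_\infty\otimes_{R^\square}k=h-n^2-dn(n-1)/2$.
\item[(P4)] Let $W$ be the algebraic representation of $\Res_{F/\Qp}\GL_n$ attached to
$\underline k$, and let $\tau$ be the inertial type of the parameter of a supercuspidal
representation $\pi$. There is a smooth irreducible representation $\sigma(\tau)$ of
$K$, occurring in $\pi$, such that $R^\square$ acts on
$\Hom_K^{\cont}(M_\infty,(\sigma(\tau)\otimes W)^*)$ through the potentially
crystalline deformation ring of weights $\underline k$ and type $\tau$. This ring is
reduced and $\OO$-flat. See \cite[Thm.\,3.7 and Lem.\,4.17(1)]{six}; scalars are
extended to a finite extension of $L$ over which $\tau$ and $\sigma(\tau)$ are defined.
\end{itemize}
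Property (P3) is read off from the definitions. For some integer $q$ one has
$h=q+n^2|S|$, and $R_\infty$ is a power series ring in $q-[\tF^+:\QQ]n(n-1)/2$
variables over the completed tensor product of $R^\square$ with one $\OO$-flat ring for
each $v\in S\setminus\{\pp\}$. That ring has relative dimension $n^2$ if $v\nmid p$,
and $n^2+[\tF^+_v:\Qp]n(n-1)/2$ if $v\mid p$.

\begin{lem}\label{kills}
If $f\in R^\square$ vanishes on $\Sigma$, then $fM_\infty=0$.
\end{lem}
\begin{proof}
Let $W^\circ$ be a $K$-stable lattice in $W$. The module
$\OO\br{K_1}\otimes_\OO W^\circ$ with the diagonal action is free, so
$M_\infty\otimes_\OO W^\circ$ is a projective compact $\OO\br{K_1}$-module by (P1). Put
$\cS=\cS(M_\infty\otimes_\OO W^\circ)$. This is the space of smooth vectors in
$\Hom_\OO^{\cont}(M_\infty,W^*)\otimes_L\Lbar$, so it has an action of $G$ commuting
with $f$.

Suppose that $fM_\infty\ne0$. By Lemma \ref{rank}(i), the representation $f\cS$
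contains some $\psi\in\Psi_m$. Hence it has an irreducible subquotient $\pi$ containing
$\psi$. By Lemma \ref{super}, the parameter of $\pi$ is irreducible and induced from a
character of $W_E$. Let $\tau$ be its inertial type. Every Weil--Deligne representation
of type $\tau$ is an unramified twist of this parameter. So all the potentially
crystalline points of weights $\underline k$ and type $\tau$ lie in $\Sigma$, and $f$
maps to zero in the ring of (P4). Thus $f$ kills $\Hom_K(\sigma(\tau),\cS)$. Since
smooth representations of $K$ are semi-simple, $\sigma(\tau)$ does not occur in $f\cS$.
But it occurs in $\pi$, which is a contradiction.
\end{proof}

\begin{lem}\label{dimension}
If $\Qq$ is a prime of $R_\infty$ which is minimal over $\Ann(M_\infty)$, then
$\dim R_\infty/\Qq\ge1+h+b$.
\end{lem}
\begin{proof}
Put $M_i=M_\infty/(y_1,\dots,y_i)M_\infty$. We construct non-zero endomorphisms $u_i$
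of the $R_\infty\br{K_1}$-modules $M_i$. Since $\Qq$ is an associated prime of
$R_\infty/\Ann(M_\infty)$, some element of $R_\infty$ acts by an endomorphism $u_0$
with $\Ann(u_0)=\Qq$.

Suppose that $u_{i-1}$ has been constructed. As $M_{i-1}$ is finite free over
$\OO\br{y_i,\dots,y_h}\br{K_1}$, we can write $u_{i-1}=y_i^au'$, where the reduction
$u_i$ of $u'$ modulo $y_i$ is non-zero. Multiplication by $y_i$ is injective on
$M_{i-1}$. Hence $u'$ is $R_\infty$-linear, $\Ann(u')=\Ann(u_{i-1})$, and $y_i$ is a
non-zero-divisor in $R_\infty/\Ann(u_{i-1})$. Since $\Ann(u_i)$ contains both
$\Ann(u_{i-1})$ and $y_i$, we get
$$\dim R_\infty/\Ann(u_{i-1})\ge1+\dim R_\infty/\Ann(u_i).$$
Finally, $\dim R_\infty/\Ann(u_h)\ge1+b$ by (P2) and Theorem \ref{hecke}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\Qq$ be any prime of $R_\infty$ which is minimal over $\Ann(M_\infty)$. There is
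at least one, as $M_\infty\ne0$. Let $\qq$ be its preimage in $R^\square$. For every
prime $\Qq'$ of $R_\infty$ lying over $\qq$, the dimension inequality for a local
homomorphism and (P3) give
\begin{equation}\label{fibre}
\dim R_\infty/\Qq'\le\dim R^\square/\qq+h-n^2-dn(n-1)/2 .
\end{equation}
Taking $\Qq'=\Qq$ and using Lemma \ref{dimension}, we find that
$\dim R^\square/\qq\ge1+n^2+dn^2$.

By Lemma \ref{kills}, $V(\qq)$ lies in the closure of $\Sigma$. Each irreducible
component of this closure meets $\Sigma$. So $V(\qq)$ is contained in an irreducible
component $Z$ of $\Spec R^\square$ which passes through some $x\in\Sigma$. The tangent
space of $R^\square[1/p]$ at $x$ is the space of cocycles $Z^1(G_F,\ad\rho_x)$
\cite[\S 2.3]{Kis}. The representations $\rho_x$ and $\rho_x(1)$ are irreducible and
have different determinants, so $H^2(G_F,\ad\rho_x)=0$ by local duality. By the Euler
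characteristic formula the tangent space has dimension $n^2+dn^2$. Since complete local
domains are catenary,
$$\dim Z=1+\dim\OO_{Z,x}\le1+n^2+dn^2\le\dim V(\qq).$$
Hence $V(\qq)=Z$, and Theorem \ref{A} is proved.

We have also shown that $\qq$ is a minimal prime and that
$\dim R^\square/\qq=1+n^2+dn^2$. So any prime $\Qq'\subset\Qq$ lies over $\qq$, and
\eqref{fibre} gives $\dim R_\infty/\Qq'\le1+h+b\le\dim R_\infty/\Qq$. Thus $\Qq'=\Qq$.
So $\Qq$ is a minimal prime of $R_\infty$, which proves Theorem \ref{B}.
\end{proof}

\end{document}
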